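\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\title{Few Medium Edges with Four Colours: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An edge of a properly edge-coloured cubic graph is medium if exactly three
colours appear on the edges adjacent to it. Pirot, Sereni and \v{S}krekovski
proved that a connected bridgeless cubic graph on~$n$ vertices has a
$4$-edge-colouring with at most~$\frac45n$ medium edges, and that only the
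Petersen graph needs that many. We give a short proof of both assertions, with
no induction and no discharging. It rests on the observation that an odd cycle
of a suitable $2$-factor can always be recoloured so that three of the edges
leaving it are not medium. The same argument gives the bound~$\frac{11}{14}n$
when the Petersen graph is excluded.
\end{abstract}

\maketitle

\section{Introduction}

In 1985, Jaeger~\cite{Jae85} showed that mapping the edges of a cubic graph to
those of the Petersen graph, with adjacencies preserved, amounts to finding a
special kind of $5$-edge-colouring. His Petersen colouring conjecture, which
asserts that this can be done whenever the graph is bridgeless, guided much of
the work on cubic graphs for four decades.

In this note, graphs are finite and loopless, parallel edges are allowed, and
edge-colourings are proper. An edge of an edge-coloured cubic graph is
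\emph{poor}, \emph{medium} or \emph{rich} according as the edges adjacent to it
carry two, three or four different colours. A colouring without medium edges is
\emph{normal}, and the conjecture asks for a normal $5$-edge-colouring of every
bridgeless cubic graph.

The conjecture was refuted in 2026: see Putman~\cite{Put26} and Goedgebeur
\emph{et al.}~\cite{GJM26}, who also relate the history of the first
counterexamples. In general, one must therefore accept either more colours or
some medium edges. In the first direction, seven colours are enough for all
simple cubic graphs, by a theorem of Mazzuoccolo and Mkrtchyan~\cite{MaMk20}. We
are concerned with the second direction.

\subsection{Counting the medium edges.}
With five colours, Jin and Kang~\cite{JiKa19} showed that at most one fifth of
the edges of a bridgeless cubic graph need be medium. With four colours, the
optimal bound is due to Pirot, Sereni and \v{S}krekovski.

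\begin{theorem}[Pirot, Sereni and \v{S}krekovski~\cite{PSS20}]\label{thm-main}
Let~$G$ be a connected bridgeless cubic graph on~$n$ vertices. Then~$G$ has a
$4$-edge-colouring with at most~$\frac45n$ medium edges. It has one with fewer
than~$\frac45n$ medium edges if and only if it is not the Petersen graph.
\end{theorem}

The proof in~\cite{PSS20}, the only earlier one that we know of, first removes
parallel edges and triangles by induction. It gives colour~$4$ to a perfect
matching, and colours the remaining cycles with~$1$ and~$2$, except for one edge
of colour~$3$ in each odd cycle. These exceptional edges are positioned with the
help of an extremal subset of the matching, and the medium edges are counted by
five discharging rules and an analysis of the resulting cases. Uniqueness is
then drawn from a theorem of DeVos, Mkrtchyan and Petrosyan~\cite{DMP08} on
graphs in which all $2$-factors consist of $5$-cycles (see also~\cite{KuRi11}).

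We keep the general shape of this colouring, but let each odd cycle choose the
\emph{colour} of its exceptional edge as well as its position. With this extra
freedom, it suffices to take a best colouring and look at one cycle at a time,
as in the textbook switching argument for large cuts. This is
Fact~\ref{fact-key} below, which replaces both the extremal subset and the
discharging.

The one general theorem that we use is Edmonds's description of the perfect
matching polytope~\cite{Edm65}. It supplies the $2$-factor, and we apply it in
two known ways: to control cuts of size~$3$, as in the work of Kaiser, Kr\'al'
and Norine~\cite{KKN06}, and to avoid $5$-cycles, as in that of Luko\v{t}ka,
M\'a\v{c}ajov\'a, Maz\'ak and \v{S}koviera~\cite{LMMS15}. We do not need the
theorem of~\cite{DMP08}, although the count of second neighbours in
Fact~\ref{fact-ten} is borrowed from the last step of its proof.

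\section{Proof of \texorpdfstring{Theorem~\ref{thm-main}}{Theorem 1.1}}

Let~$G$ be a connected bridgeless cubic graph on~$n$ vertices.
For~$S\subseteq V(G)$, let~$\partial S$ be the set of edges with exactly one end
in~$S$. For a cycle~$C$, we write~$\partial C$ for~$\partial V(C)$. We prove the
upper bound, then show that it can be beaten outside the Petersen graph, and
finally that it cannot be beaten in the Petersen graph.

In a $4$-edge-colouring of~$G$, every vertex \emph{misses} exactly one colour.
Given an edge~$uv$, the two other edges at~$u$ carry two of the three colours
different from that of~$uv$, and so do the two other edges at~$v$. Therefore
\begin{center}
\emph{an edge is poor if its ends miss the same colour, and medium otherwise.}
\end{center}

\begin{fact}\label{fact-key}
Let~$M$ be a perfect matching of~$G$, and let~$\omega$ be the number of odd
cycles of the $2$-factor~$F=G-M$. If~$\abs{\partial C}\ge5$ for every odd
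cycle~$C$ of~$F$, then~$G$ has a $4$-edge-colouring with at
most~$(n+3\omega)/2$ medium edges.
\end{fact}

\begin{proof}
Call a $4$-edge-colouring \emph{tidy} if the edges of~$M$ have colour~$4$, each
even cycle of~$F$ is coloured alternately~$1$ and~$2$, and each odd cycle~$C$
of~$F$ is coloured as follows. For some edge~$xy$ of~$C$ and some
ordering~$(a,b,c)$ of~$\{1,2,3\}$, both depending on~$C$, the edge~$xy$ has
colour~$a$ and the path~$C-xy$ is coloured~$c,b,\dotsc,c,b$ from~$x$ to~$y$. As
Figure~\ref{fig-tidy} shows,
\begin{equation}\label{eq-miss}
\text{$x$ misses~$b$, \ $y$ misses~$c$, \ and all other vertices of~$C$ miss~$a$.}
\end{equation}
In a tidy colouring, each odd cycle of~$F$ thus has exactly three medium edges,
while the even cycles have none.

Choose a tidy colouring in which~$M$ has as many poor edges as possible. We
claim that \emph{every odd cycle~$C$ of~$F$ is incident with at least three poor
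edges of~$M$.} Recolouring~$C$ has no effect on the edges of~$M$ that are not
incident with~$C$. By maximality, it is hence enough to find one tidy
recolouring of~$C$ that makes three edges of~$\partial C$ poor.

Let~$X$ be the set of vertices of~$C$ with a neighbour outside~$C$. Say that a
vertex of~$X$ \emph{wants} the colour missed by this neighbour, which is~$1$,
$2$ or~$3$. We need three vertices of~$X$ to miss the colours they want.
As~$\abs{X}=\abs{\partial C}\ge5$, two vertices~$u,v\in X$ want the same
colour~$a$. They have at most one common neighbour along~$C$, since~$C$ is not a
$4$-cycle. Let~$w$ be this common neighbour if it exists, and any vertex of~$C$
otherwise.
\begin{itemize}
\item Suppose that some~$x\in X\setminus\{w\}$ wants a colour~$b\neq a$.
Then~$x\notin\{u,v\}$ and, because~$x\neq w$, there is an edge~$xy$ of~$C$
with~$y\notin\{u,v\}$. Recolour~$C$ as in~\eqref{eq-miss}. Now~$u$, $v$ and~$x$
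miss the colours they want.
\item Otherwise, all vertices of~$X\setminus\{w\}$ want~$a$. Recolour~$C$ as
in~\eqref{eq-miss} with~$x=w$. Now all vertices of~$X\setminus\{x,y\}$ miss the
colour they want, and there are at least three of them.
\end{itemize}
This proves the claim. An edge of~$M$ is incident with at most two cycles
of~$F$, so at least~$3\omega/2$ of the~$n/2$ edges of~$M$ are poor. The number of
medium edges of~$G$ is therefore at most
\[
3\omega+\frac n2-\frac{3\omega}{2}=\frac{n+3\omega}{2}.\qedhere
\]
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vertex/.style={circle,draw,thick,inner sep=0pt,minimum size=17pt}]
\foreach \i/\m in {0/a,1/a,2/b,3/c,4/a}{
  \node[vertex] (p\i) at (90+72*\i:1.4cm) {$\m$};
  \draw[thick] (p\i)--(90+72*\i:2.2cm);
  \node at (90+72*\i:2.45cm) {$4$};
}
\draw[thick] (p1)--(p0)--(p4);
\draw[line width=.8mm] (p1)--(p2)--(p3)--(p4);
\foreach \t/\k in {126/b,198/c,270/a,342/b,54/c}
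  \node at (\t:1.42cm) {$\k$};
\node at (-1.4,-1.15) {$x$};
\node at (1.4,-1.15) {$y$};
\end{tikzpicture}
\caption{An odd cycle in a tidy colouring. Each vertex contains the colour it
misses, and the three medium edges of the cycle are bold.}\label{fig-tidy}
\end{figure}

We now find matchings to which Fact~\ref{fact-key} applies. Edmonds's
theorem~\cite{Edm65} states that a non-negative weighting of the edges of a graph
is a convex combination of characteristic vectors of perfect matchings if and
only if the edges at each vertex have total weight~$1$, and~$\partial S$ has
total weight at least~$1$ whenever~$\abs{S}$ is odd. In~$G$, if~$\abs{S}$ is odd
then~$\abs{\partial S}$ is odd, and hence at least~$3$ as there is no bridge. The
constant weighting~$\frac13$ thus qualifies. In other words, there is a random
perfect matching~$M$ that contains each edge with probability~$\frac13$. We
discard the outcomes of probability~$0$ and set~$F=G-M$.

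Let~$C$ be any odd cycle of~$G$, and let~$p_C$ be the probability that~$C$ is a
cycle of~$F$. The matching~$M$ always contains an edge of~$\partial C$, and it
contains all of them when~$C$ is a cycle of~$F$. Taking the expectation
of~$\abs{M\cap\partial C}$ gives
$\frac13\abs{\partial C}\ge1+(\abs{\partial C}-1)\,p_C$. In particular,
\begin{equation}\label{eq-prob}
p_C=0\ \text{ if }\abs{\partial C}=3,\qquad\text{and}\qquad
p_C\le\tfrac16\ \text{ if }\abs{\partial C}=5.
\end{equation}
So in every outcome, each odd cycle~$C$ of~$F$
satisfies~$\abs{V(C)}\ge\abs{\partial C}\ge5$. Fact~\ref{fact-key} applies
with~$\omega\le n/5$, and yields a colouring with at most~$\frac45n$ medium
edges. This is the upper bound.

\bigskip
For the case of equality, define a \emph{pentagon} to be an induced $5$-cycle,
that is, a $5$-cycle~$C$ with~$\abs{\partial C}=5$. We just saw that all
$5$-cycles of~$F$ are pentagons. A vertex is \emph{crowded} if every two edges
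at this vertex lie together on at least two pentagons.

\begin{fact}\label{fact-ten}
If a vertex~$v$ is crowded, then~$v$ lies on no cycle of length less than~$5$,
and~$n=10$.
\end{fact}

\begin{proof}
Two edges of a cycle of length~$2$ or~$3$ lie together on no pentagon.
If~$vuxw$ is a $4$-cycle, then a pentagon containing~$vu$ and~$vw$ avoids~$x$,
since it is induced. It must continue along the third edges at~$u$ and at~$w$, so
there is at most one such pentagon. The first assertion follows.

Let~$A$ be the set of vertices at distance~$2$ from~$v$. Then~$\abs{A}\le6$, and
each vertex of~$A$ is adjacent to exactly one neighbour of~$v$. At least six
pentagons pass through~$v$. In each of them, the edge opposite to~$v$ has both
ends in~$A$ and determines the pentagon. Hence~$G[A]$ has at least six edges, and
its maximum degree is at most~$2$. It follows that~$\abs{A}=6$ and that~$G[A]$ is
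$2$-regular. Consequently no vertex is at distance~$3$ from~$v$,
and~$n=1+3+6$.
\end{proof}

Suppose that no $4$-edge-colouring of~$G$ has fewer than~$\frac45n$ medium
edges. By Fact~\ref{fact-key}, every outcome has~$\omega=n/5$, so~$F$ always
consists of pentagons. Two edges at a vertex both belong to~$F$ exactly when the
third one belongs to~$M$, which happens with probability~$\frac13$.
By~\eqref{eq-prob}, they must lie together on at least two pentagons. Thus every
vertex is crowded, and Fact~\ref{fact-ten} shows that~$G$ has ten vertices and
girth~$5$. So~$G$ is the Petersen graph: in the notation above, the girth
forces~$G[A]$ to be a $6$-cycle, and each neighbour of~$v$ to be joined to two
opposite vertices of it.

\bigskip
It remains to check that every $4$-edge-colouring of the Petersen graph has at
least~$8$ medium edges. Let~$V_i$ be the set of vertices missing colour~$i$. Its
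size is even, because the edges of colour~$i$ pair up the other vertices. The
number of medium edges is~$\frac12\sum_{i=1}^4\abs{\partial V_i}$.

Assume first that no~$V_i$ is empty. For each~$i$, either~$V_i$ or its complement
has~$s\in\{2,4\}$ vertices, and this set induces a forest since the girth is~$5$.
Hence~$\abs{\partial V_i}\ge3s-2(s-1)\ge4$, which gives at least~$8$ medium
edges.

We may thus assume that~$V_4$ is empty, so that the edges of colour~$4$ form a
perfect matching~$N$. As the Petersen graph has girth~$5$ and is not Hamiltonian,
the other edges form two pentagons, and each edge of~$N$ joins one to the other.
Each of these pentagons uses some colour exactly once, so it is coloured as in
Figure~\ref{fig-tidy} and has three medium edges. If no edge of~$N$ were medium,
then by~\eqref{eq-miss} the vertices~$x$ and~$y$ of one pentagon would be matched
to those of the other, creating a $4$-cycle. If exactly one edge of~$N$ were
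medium, with an end in~$V_i$ say, then~$N$ would pair up the other vertices
of~$V_i$, and~$\abs{V_i}$ would be odd. So~$N$ has at least two medium edges, for
a total of at least~$8$. Theorem~\ref{thm-main} is proved.\qed

\section{Further work}

It is stated without proof in~\cite{PSS20} that a more elaborate discharging
argument lowers~$\frac45$ to~$\frac45-\varepsilon$, for an
unspecified~$\varepsilon>0$, once the Petersen graph is excluded. The two facts
above give this at once, with~$\varepsilon=\frac1{70}$.

\begin{proposition}
Every connected bridgeless cubic graph on~$n$ vertices, other than the Petersen
graph, has a $4$-edge-colouring with at most~$\frac{11}{14}n$ medium edges.
\end{proposition}

\begin{proof}
If~$n=10$, then Theorem~\ref{thm-main} gives a colouring with at most~$7$ medium
edges, which suffices. Otherwise, no vertex is crowded by Fact~\ref{fact-ten}. So
at each vertex~$v$, one of the three pairs of edges lies on at most one pentagon.
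Each pair is contained in~$F$ with probability~$\frac13$, so by~\eqref{eq-prob}
the probability that~$v$ lies on a $5$-cycle of~$F$ is at
most~$\frac16+\frac13+\frac13=\frac56$. In some outcome, the $5$-cycles of~$F$
therefore cover~$m\le\frac56n$ vertices.
Then~$\omega\le\frac m5+\frac{n-m}{7}\le\frac4{21}n$, and Fact~\ref{fact-key}
completes the proof.
\end{proof}

We do not expect~$\frac{11}{14}$ to be optimal. Finer estimates on the number of
odd cycles in a $2$-factor are known~\cite{CaLu13}, and Fact~\ref{fact-key} makes
no attempt to recolour the even cycles. What is the best constant for connected
bridgeless cubic graphs of large order?

\end{document}
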